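\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\title{The wildness of one-parameter persistence modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Pers}{\mathbf{Pers}}
\newcommand{\Ob}{\mathbf{Ob}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hgr}{H}
\DeclareMathOperator{\Rips}{Rips}
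\DeclareMathOperator{\colim}{colim}

\begin{document}

\begin{abstract}
Under the usual finiteness hypotheses, the indecomposable persistence modules over a total order are the interval modules. We determine exactly which total orders have this property when no finiteness is assumed: those that do not contain two infinite decreasing sequences, one wholly below the other. Over every other total order, the real line included, the module category of every algebra embeds fully and exactly into the category of persistence modules. In the observable category we prove a similar dichotomy for persistence diagrams with finitely many accumulation points; one such point can already cause wildness. Finally, we construct uniformly discrete subsets of three-dimensional space whose Vietoris--Rips persistent homology is indecomposable and is not an interval module, and we show that the persistent homology of such sets has no complete invariant resembling a barcode.
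\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Interval decompositions}

A finite sequence of vector spaces and linear maps
\[
V_0 \to V_1 \to \dots \to V_n
\]
over a field $\kk$ splits as a direct sum of interval modules. When the sequence is the homology of a filtered space, the list of intervals is its barcode~\cite{ZC}. With two or more parameters there is no such list, because the indecomposables are too plentiful~\cite{CZ}. This is commonly taken to be the basic difference between one parameter and several.

Much work has gone into extending the one-parameter statement. It holds for all modules over $\N$, by Webb~\cite{Webb}, and for all representations of infinite quivers of type $A$ whose arrows eventually point outward, by Gallup and Sawin~\cite{GS}. It holds for pointwise finite-dimensional modules over any total order~\cite{CB,BCB}. Chazal, Crawley-Boevey and de Silva~\cite{CCdS} proved it for q-tame modules over $\R$, after passing to their \emph{observable category}. Schmahl~\cite{Schmahl} deduced strict decompositions for semi-continuous q-tame modules, and Bauer, Gusel and Scoccola~\cite{BGS} have shown that the observable category of q-tame modules is Krull--Schmidt in any number of parameters.

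\subsection{Persistence modules without tameness}
\label{subsec:example}

It has long been known that some persistence modules are not direct sums of intervals~\cite{Webb,CdSGO}. The standard examples, however, are products of interval modules, and they have interval summands in abundance. They leave several questions open.
\begin{itemize}
\item Is every indecomposable persistence module over a total order an interval module?
\item Does the observable category remain manageable when the persistence diagram is allowed a few accumulation points?
\item Could some richer kind of barcode classify the modules that come from geometry, for instance from infinite point sets?
\end{itemize}
We show that all three answers are negative, and for the first two we find the exact obstruction. We are not aware of any earlier example of an indecomposable persistence module over a total order other than an interval module. One is easy to write down.

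\begin{exa}
\label{exa:brick}
Assign to each rational $q\in(0,1)$ one of the vectors $j_q=(1,0)$, $(0,1)$ or $(1,1)$, using each vector on a dense set. Put $V_t=0$ for $t>3$, and
\[
V_t=\bigoplus_{q<t}\kk e_q\quad (t\le 2),
\qquad
V_t=\kk^2\oplus\bigoplus_{q\le 3-t}\kk e_q\quad (2<t\le 3).
\]
The structure maps are inclusions up to $t=2$ and projections after it. Across $t=2$ they are induced by $e_q\mapsto j_q+e_q$. Thus $V$ is an extension of $\bigoplus_q\kk_{(q,3-q]}$ by two copies of $\kk_{(2,3]}$. By Theorem~\ref{thm:step}, its only endomorphisms, strict or observable, are the scalars.
\end{exa}

\subsection{Basic definitions}

Throughout, $\kk$ is an arbitrary field, tensor products are over $\kk$, and $R$ is a total order. A \emph{persistence module} $V$ over $R$ is a functor from $R$ to vector spaces, with structure maps $\rho_{ts}:V_s\to V_t$ for $s\le t$. These form an abelian category $\Pers$. For a non-empty convex set $I\subseteq R$, the \emph{interval module} $\kk_I$ equals $\kk$ on $I$, with identity maps, and is zero elsewhere.

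A module over $\R$ is \emph{q-tame} if $\rho_{ts}$ has finite rank for all $s<t$, and \emph{ephemeral} if $\rho_{ts}=0$ for all $s<t$. The \emph{observable category} $\Ob$ is the Serre quotient of $\Pers$ by the ephemeral modules~\cite{CCdS}. We write $\pi:\Pers\to\Ob$ for the quotient functor, which is exact.

\begin{dfn}
A \emph{descent} of $R$ is a non-empty upward closed subset with no least element.
\end{dfn}

So $R$ has no descent if and only if it is well-ordered. It has at least two descents if and only if it contains sequences $s_0>s_1>\cdots$ and $t_0>t_1>\cdots$ with $s_0<t_n$ for all $n$. The integers have one descent, while $\Q$ and $\R$ have infinitely many.

\begin{dfn}
A full subcategory of $\Pers$ or $\Ob$ is \emph{universal} if, for every associative unital $\kk$-algebra $A$, it contains the image of an exact, fully faithful, $\kk$-linear functor defined on the category $\Mod A$ of all left $A$-modules.
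\end{dfn}

\begin{rem}
In a universal category every $\kk$-algebra is an endomorphism algebra. Moreover, the persistence modules over any poset embed fully and exactly in some $\Mod A$, by $V\mapsto\bigoplus_t V_t$. Hence a universal category contains a copy of the whole category of $n$-parameter persistence modules, for every $n$.
\end{rem}

\subsection{The boundary of wildness}

The next theorem collects Theorems~\ref{thm:orders}, \ref{thm:diagrams}, \ref{thm:step} and~\ref{thm:delone} and Corollary~\ref{cor:borel}. A \emph{corner} of a subset $S$ of the half-plane is a point that is a limit of points of $S$ directly to its right, and also of points of $S$ directly above it. A \emph{Delone set} is a uniformly discrete and relatively dense set.

\begin{thm}
\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] If a total order has at most one descent, then every nonzero persistence module over it has an interval summand. If it has at least two, then $\Pers$ is universal.
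\item[(ii)] Let $S$ be a closed subset of the extended open half-plane with finitely many accumulation points, and consider the objects of $\Ob$ whose diagram is supported in $S$. If $S$ has no corner, then each nonzero one has a nonzero interval summand. If $S$ has a corner, then they form a universal category.
\item[(iii)] For every countably generated algebra $A$ there is an explicit exact functor $G$ from $\Mod A$ to persistence modules over $\R$ that is fully faithful into both $\Pers$ and $\Ob$. If $\kk$ is a prime field and $M$ has countable dimension, then $G(M)$ is, up to an affine change of parameter, the first Vietoris--Rips persistent homology of a Delone set in $(\R^3,\ell^\infty)$.
\item[(iv)] Over $\mathbb{F}_2$, isomorphism of countable graphs is Borel reducible to isomorphism, strict or observable, of the first persistent homology of such Delone sets.
\end{enumerate}
\end{thm}

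The methods have precedents in abelian group theory and representation theory. Prescribing an endomorphism ring by generic choices inside a completion goes back to Corner~\cite{Corner}, and destroying unwanted maps by transfinite induction is a standard device in that subject. Encoding an algebra by the axes, the diagonal and some graphs in $M\oplus M$ is familiar from the work of Brenner~\cite{Brenner}. Ringel~\cite{Ringel} showed that tame algebras such as the Kronecker algebra become wild when infinite-dimensional modules are admitted. The difficulty here is that every finite subset of a total order has finite representation type, so that no restriction to finitely many indices detects any rigidity.

Section~\ref{sec:orders} deals with general total orders and Section~\ref{sec:ob} with the observable category. Section~\ref{sec:geometry} contains the explicit construction and its geometric realization; from the earlier sections it uses only Lemma~\ref{lem:leftcont}.

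\section{Modules over a Total Order}
\label{sec:orders}

In this section $P$ denotes the space of all sequences $p=(p(1),p(2),\dots)$ in $\kk$, with unit vectors $e_1,e_2,\dots$. For $n\ge0$, let $P_n$ be the subspace where the first $n$ coordinates vanish. Given a sequence $s=(s_0>s_1>\cdots)$ in $R$ and an index $u\in R$, we put
\[
P^s_u=\{p\in P \mid p(n)=0 \text{ whenever } s_n\ge u\}.
\]
This space grows with $u$. It is either zero or one of the $P_n$, and it equals $P_n$ at $u=s_n$.

\subsection{Orders with at most one descent}

The decomposition theorem of~\cite{CB}, in the form proved in~\cite[\S3.1]{CCdS}, says the following. If every interval of $R$ has a countable coinitial subset, then a module with the descending chain condition on images and kernels is a direct sum of interval modules. For well-ordered $R$ the hypotheses hold trivially, so every module is such a sum. The converse is essentially Webb's example~\cite{Webb}.

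\begin{exa}
\label{exa:webb}
If $R$ contains a sequence $s_0>s_1>\cdots$, then the module $(P^s_u)_{u\in R}$ is not a direct sum of interval modules. Indeed, $\bigcap_n P_n=0$ and $\dim P_n/P_{n+1}=1$, so a decomposition would give $P$ a countable basis.
\end{exa}

\begin{lem}
\label{lem:summand}
Let $J\subseteq R$ be upward closed, and let $(v_s\in V_s)_{s\in J}$ be compatible with the structure maps. Suppose there is $t\in J$ such that $v_t\ne0$ and $\rho_{ts}=0$ for all $s\notin J$. Then $V$ has an interval summand.
\end{lem}

\begin{proof}
The set $I=\{s\in J\mid v_s\neq0\}$ is an interval containing $t$, and the family defines a morphism $\kk_I\to V$. Its class in $\colim_{s\in I}V_s$ is nonzero, so some functional on this colimit takes the value $1$ on it. For $s$ below $I$ we have $s\notin J$, and the map from $V_s$ to the colimit factors through $\rho_{ts}=0$. The functional therefore defines a morphism $V\to\kk_I$, which is a retraction.
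\end{proof}

\begin{pro}
\label{pro:one}
If $R$ has exactly one descent, then every nonzero persistence module $V$ has an interval summand.
\end{pro}

\begin{proof}
Let $U$ be the descent. Every infinite strictly decreasing sequence in $R$ generates a descent, and so is coinitial in $U$. In particular $R_{\ge s}$ is well-ordered for each $s\in U$.

For $t$ with $V_t\neq0$, consider the upward closed set $J_t=\{s\mid s>t \text{ or } \rho_{ts}\ne0\}$. If it has a least element $s$, apply Lemma~\ref{lem:summand} to the images of a vector in $V_s$ that survives to $V_t$. We may therefore assume that $J_t=U$ for all such $t$. Then $V$ vanishes outside $U$.

If all structure maps within $U$ are surjective, lift a nonzero vector successively along a decreasing sequence. This gives a compatible family over $U$, and Lemma~\ref{lem:summand} applies.

Otherwise some $\rho_{ts}$ with $s\in U$ is not surjective. The restriction of $V$ to $R_{\ge s}$ is a direct sum of interval modules, and one of the intervals must omit $s$. The inclusion and projection of this summand vanish at $s$, so they extend by zero to morphisms over $R$.
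\end{proof}

\subsection{A rigid family of operators}

Give $P$ the product topology, with $\kk$ discrete, so that the $P_n$ form a base of neighbourhoods of zero. By the Erd\H{o}s--Kaplansky theorem, $P$ and each $P_n$ have dimension $\kappa=|\kk|^{\aleph_0}=|P|$. The continuous endomorphisms of $P$ are the transposes of the endomorphisms of a space of dimension $\aleph_0$. Hence there are $\kappa$ of them, and each has rank either finite or equal to $\kappa$. One of finite rank vanishes on some $P_n$.

We need discontinuous operators that satisfy no unexpected linear identity with continuous coefficients.

\begin{pro}
\label{pro:rigid}
For each $r\ge0$ there are linear maps $T_0,\dots,T_r:P\to P$ with the following properties.
\begin{enumerate}
\item[(a)] For all $l,j,n$ there is $z\in P_n$ with $T_iz\equiv\delta_{il}e_j \pmod{P_n}$ for $i=0,\dots,r$.
\item[(b)] If $\phi_i,\psi_i$ are continuous endomorphisms of $P$ such that
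\begin{equation}
\label{eq:identity}
\sum_{i=0}^r\psi_iT_i=\sum_{i=0}^rT_i\phi_i,
\end{equation}
then there are scalars $c_i$ with $\phi_i=\psi_i=c_i$ for all $i$.
\end{enumerate}
\end{pro}

\begin{proof}
Call a continuous endomorphism \emph{almost scalar} if it differs from a scalar by a map of finite rank. We begin with a claim: if $\phi$ is continuous and not almost scalar, and $D\subseteq P$ is a subspace of dimension less than $\kappa$, then there is $p$ such that $p$ and $\phi p$ are linearly independent modulo $D$.

Suppose not. The subspace $D'=\sum_{m\ge0}\phi^mD$ is $\phi$-invariant and has dimension less than $\kappa$. Every nonzero vector of $P/D'$ is an eigenvector, so $\phi$ acts on $P/D'$ as a scalar $c$. Then $\phi-c$ has rank less than $\kappa$, hence finite rank. This proves the claim.

We now build a basis $B$ of $P$ by transfinite induction. Whenever a vector $b$ is added to $B$ we choose the values $T_ib$, always keeping the whole family $(T_ib)_{i,b}$ linearly independent. No coset of $P_n$ lies in a subspace of dimension less than $\kappa$. We can therefore start by adding one vector $z$ for each of the countably many triples $(l,j,n)$, with values as required in~(a).

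Enumerate in order type $\kappa$ the elements of $P$, and also the tuples $(\phi_i,\psi_i)_i$ of continuous endomorphisms in which some $\phi_l$ is not almost scalar. Each stage $\alpha<\kappa$ will add finitely many vectors, so that $|B|<\kappa$ at each stage.

At stage $\alpha$, take the $\alpha$th tuple and an index $l$ as above. By the claim there is $p$ such that $p$ and $b=\phi_lp$ are independent modulo the span of $B$. Add $p$ and $b$ to $B$. Then add finitely many further independent vectors, so that the span contains every $\phi_ip$ and the $\alpha$th element of $P$. Choose all the new values except $T_lb$. In the equation
\[
\sum_i\psi_iT_ip=T_lb+\sum_{i\ne l}T_i\phi_ip
\]
every term other than $T_lb$ is now determined. Choose $T_lb$ outside the span of the earlier values, and so that the equation fails.

At the end $B$ is a basis, so the $T_i$ are defined on all of $P$. By the independence of the values, $\sum_iT_ip_i=0$ only if every $p_i$ is zero.

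Suppose that \eqref{eq:identity} holds. By construction each $\phi_i$ is almost scalar, say $\phi_i=c_i+f_i$, and then
\[
\sum_i(\psi_i-c_i)T_i=\sum_iT_if_i.
\]
The right-hand side vanishes on $P_n$ for large $n$. Evaluate at the vectors $z$ of~(a), with $l,j$ fixed and $n\to\infty$. Continuity gives $(\psi_l-c_l)e_j=0$. The $e_j$ span a dense subspace, so $\psi_l=c_l$ for every $l$. Now $\sum_iT_if_i=0$, and so every $f_i$ is zero.
\end{proof}

\subsection{Orders with two descents}
\label{subsec:two}

Let $\phi:E\otimes M\to E\otimes M'$ be linear, with $E\ne0$. For $m\in M$ and a functional $\lambda$ on $M'$, define the \emph{slice} $\phi^{\lambda,m}:E\to E$ by
\[
\phi^{\lambda,m}(e)=(1\otimes\lambda)\phi(e\otimes m).
\]
A map is determined by its slices.

\begin{lem}
\label{lem:slice}
If all slices of $\phi$ are scalars, then $\phi=1\otimes f$ for a linear map $f:M\to M'$.
\end{lem}

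\begin{proof}
Choose $e\in E$ and a functional $\epsilon$ with $\epsilon(e)=1$, and put $f(m)=(\epsilon\otimes1)\phi(e\otimes m)$. Then $\phi^{\lambda,m}=\lambda(fm)$, so $\phi$ and $1\otimes f$ have the same slices.
\end{proof}

Suppose that $R$ contains sequences $s_0>s_1>\cdots$ and $t_0>t_1>\cdots$ with $s_0<t_n$ for all $n$. Let $U$ be the descent generated by the $t_n$. Fix operators $T_0,\dots,T_r$ as in Proposition~\ref{pro:rigid}.

\begin{dfn}
\label{dfn:F}
Let $M$ be a module over the free algebra $\kk\langle x_1,\dots,x_r\rangle$. Write $x_0=1$, and let $\Theta_M=\sum_{i=0}^rT_i\otimes x_i$, an endomorphism of the vector space $P\otimes M$. Define
\[
F(M)_u=
\begin{cases}
P^s_u\otimes M & \text{if $u\notin U$,}\\
(P/P^t_u)\otimes M & \text{if $u\in U$.}
\end{cases}
\]
The structure maps are inclusions outside $U$ and projections inside $U$. From an index outside $U$ to an index inside, we include into $P\otimes M$, apply $\Theta_M$, and project.
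\end{dfn}

\begin{thm}
\label{thm:F}
The functor $F:\Mod\kk\langle x_1,\dots,x_r\rangle\to\Pers$ is exact and fully faithful.
\end{thm}

\begin{proof}
Only fullness needs proof. Consider a morphism $F(M)\to F(M')$. Its component at $s_0$ is a map $\phi:P\otimes M\to P\otimes M'$ carrying each $P_n\otimes M$ into $P_n\otimes M'$. The slices of $\phi$ preserve each $P_n$, so they are continuous. The components at the $t_n$ are compatible maps $\psi_n:(P/P_n)\otimes M\to(P/P_n)\otimes M'$. For fixed $\lambda,m$, the inverse limit of their slices is a continuous endomorphism $\psi^{\lambda,m}$ of $P$.

Write down the naturality equation between $s_0$ and $t_n$, evaluate it on $p\otimes m$, and apply $1\otimes\lambda$. Since $p$ and $n$ are arbitrary, we obtain
\[
\sum_i\psi^{\lambda,x_im}\,T_i=\sum_iT_i\,\phi^{\lambda x_i,m}.
\]
By Proposition~\ref{pro:rigid}(b), $\psi^{\lambda,x_im}$ and $\phi^{\lambda x_i,m}$ are the same scalar. Taking $i=0$, Lemma~\ref{lem:slice} gives a linear map $f$ with $\phi=1\otimes f$ and $\psi_n=1\otimes f$. Taking $i\ge1$ gives $\lambda(fx_im)=\lambda(x_ifm)$, so $f$ is a module homomorphism.

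Our morphism thus agrees with $F(f)$ at every $s_n$ and $t_n$. At any other index, either both modules vanish, or in both of them the structure map to or from one of these indices is an isomorphism. So the morphism equals $F(f)$.
\end{proof}

The passage to arbitrary algebras is standard. We use the following case of a theorem of G\"obel and May~\cite{GM}, which builds on work of Shelah~\cite{Shelah}: over any field there are vector spaces of arbitrarily large dimension with four subspaces, such that only the scalars preserve all four.

\begin{lem}
\label{lem:five}
For every $\kk$-algebra $A$ there is an exact, fully faithful, $\kk$-linear functor $\Mod A\to\Mod\kk\langle x_1,\dots,x_5\rangle$.
\end{lem}

\begin{proof}
Take such a space $E$ with $\dim E\ge|A|$. Choose a basis $(b_\alpha)$ of $E$, and elements $a_\alpha$ running through all of $A$. Send $M$ to $E\otimes M$. Let $x_1,\dots,x_4$ act on the first factor as projections onto the four subspaces, and put $x_5(b_\alpha\otimes m)=b_\alpha\otimes a_\alpha m$. The slices of a homomorphism commute with the projections, so they are scalars. The homomorphism is therefore $1\otimes f$, and commuting with $x_5$ says that $f$ is $A$-linear.
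\end{proof}

Together with Example~\ref{exa:webb} and Proposition~\ref{pro:one}, this completes the classification of total orders.

\begin{thm}
\label{thm:orders}
Let $R$ be a total order.
\begin{enumerate}
\item[(a)] If $R$ has no descent, every persistence module is a direct sum of interval modules.
\item[(b)] If $R$ has one descent, every nonzero persistence module has an interval summand, but not every module is a direct sum of interval modules.
\item[(c)] If $R$ has two or more descents, $\Pers$ is universal.
\end{enumerate}
In particular, all indecomposables are interval modules if and only if $R$ has at most one descent. \qed
\end{thm}

\section{Wildness in the Observable Category}
\label{sec:ob}

From now on the index set is $\R$.

\subsection{Morphisms and diagrams}

By~\cite[\S2.2]{CCdS}, a morphism from $V$ to $W$ in $\Ob$ is a family of maps $\phi_{ts}:V_s\to W_t$, for $s<t$, compatible with the structure maps on both sides. Call $V$ \emph{left continuous} if $\colim_{s<t}V_s\to V_t$ is an isomorphism for every $t$. The next lemma is an instance of the adjunction noted in~\cite{CCdS}.

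\begin{lem}
\label{lem:leftcont}
If $V$ is left continuous, then $\pi:\Hom_{\Pers}(V,W)\to\Hom_{\Ob}(V,W)$ is bijective.
\end{lem}

\begin{proof}
Given $(\phi_{ts})$, there is a unique $\phi_t:V_t\to W_t$ with $\phi_t\rho_{ts}=\phi_{ts}$ for all $s<t$. These maps are natural, since naturality can be checked on the images of the $\rho_{ts}$.
\end{proof}

We recall the undecorated diagram~\cite{CdSGO,CCdS}. Let $\HH=\{(a,b)\mid-\infty\le a<b\le+\infty\}$, and set $V_{\pm\infty}=0$. For $p<q<u<v$, let $\mu([p,q]\times[u,v])\in\N\cup\{\infty\}$ be the multiplicity of $0\to\kk\to\kk\to0$ in $V_p\to V_q\to V_u\to V_v$. Decomposing this four-term module into intervals shows that
\begin{equation}
\label{eq:null}
\mu([p,q]\times[u,v])=0
\quad\Longleftrightarrow\quad
\Ker\rho_{vq}\subseteq\Ima\rho_{qp}+\Ker\rho_{uq}.
\end{equation}
The function $\mu$ is monotone, and additive under subdivision. The multiplicity of a point in the diagram of $V$ is the minimum of $\mu$ over the rectangles that are neighbourhoods of the point in $\HH$. The \emph{support} of the diagram is the closed set of points of nonzero multiplicity.

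By compactness and additivity, $\mu$ vanishes on every closed rectangle disjoint from the support. In particular a module with empty support is ephemeral: take $p=-\infty$ and $v=+\infty$ in~\eqref{eq:null}. The support of a q-tame module has no accumulation point in $\HH$.

\begin{dfn}
Let $S\subseteq\HH$ be closed. A point $(a,b)\in S$ is \emph{approached from the right} if it is a limit of points $(a_n,b_n)\in S$ with $a_n>a$. It is \emph{approached from above} if it is a limit of such points with $b_n>b$. It is a \emph{corner} if $S$ contains points $(s_n,b)$ and $(a,t_n)$, where $s_n$ and $t_n$ decrease strictly to $a$ and $b$.
\end{dfn}

\subsection{Observable interval summands}

An isolated point of the diagram need not come from a summand, as Example~\ref{exa:corner} will show. The obstruction lies on the vertical segment below the point and the horizontal segment to its left.

\begin{pro}
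\label{pro:split}
Let $(a,b)$ be an isolated point of the support $S$ of the diagram of $V$. Suppose that no point $(a,b')$ with $b'\le b$ is approached from the right, and no point $(a',b)$ with $a'\le a$ is approached from above. Then $\kk_{(a,b)}$ is a summand of $V$ in $\Ob$.
\end{pro}

\begin{proof}
Choose a neighbourhood $[p,a_1]\times[u,b_1]$ of $(a,b)$ containing no other point of $S$, and sequences $a_n$, $b_n$ decreasing strictly to $a$, $b$. (If $a=-\infty$ then $p=-\infty$. If $b=+\infty$ we take every $b_n=+\infty$.) The structure maps make the spaces $K_n=\Ker\rho_{b_na_n}$ into a tower $\cdots\to K_2\to K_1$.

\emph{Step 1: for fixed $n$, the image of $K_m$ in $K_n$ is constant for large $m$.}
By the hypotheses and compactness, the rectangles
\[
[a_{m+1},a_m]\times[a_n,b_m]
\qquad\text{and}\qquad
[-\infty,a_{m+1}]\times[b_{m+1},b_m]
\]
miss $S$ for large $m$. Let $w\in K_m$. By \eqref{eq:null} for the first rectangle, some $w'\in V_{a_{m+1}}$ has the same image in $V_{a_n}$ as $w$. Then $w'$ vanishes in $V_{b_m}$. By \eqref{eq:null} for the second rectangle, which is not needed if $b=+\infty$, it vanishes in $V_{b_{m+1}}$. So $w'\in K_{m+1}$.

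\emph{Step 2: a morphism into $V$.}
The stable images form a tower with surjective maps. Since $(a,b)\in S$, we have $\mu([p,a_m]\times[u,b_m])\neq0$ for every $m$. By \eqref{eq:null}, the image of $K_m$ in $V_u$ is never contained in $\Ima\rho_{up}$. Lifting a suitable vector through the stable images gives a compatible family $(v_t\in V_t)_{t>a}$ such that $v_t=0$ for $t>b$ and $v_u\notin\Ima\rho_{up}$. It defines a morphism $\kk_{(a,b]}\to V$. (Infinite endpoints are omitted from intervals.)

\emph{Step 3: a morphism out of $V$.}
We claim that the class of $(v_t)$ in $\colim_{t<b}V_t$ is nonzero modulo the images of the spaces $V_s$ with $s<a$. Otherwise $v_{u'}=\rho_{u'p'}w$ for some $u<u'<b$, $p<p'<a$ and $w\in V_{p'}$. (If $a=-\infty$, take $p'=p$ and $w=0$, and skip the next sentence.) The vector $w$ vanishes in $V_{b_1}$ and the rectangle $[p,p']\times[u,b_1]$ misses $S$, so \eqref{eq:null} gives $\rho_{up'}w\in\Ima\rho_{up}$. The vector $v_{a_1}-\rho_{a_1p'}w$ vanishes in $V_{u'}$ and the rectangle $[p,a_1]\times[u,u']$ misses $S$, so \eqref{eq:null} gives $v_u-\rho_{up'}w\in\Ima\rho_{up}$. Hence $v_u\in\Ima\rho_{up}$, a contradiction.

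There is therefore a functional on the colimit that kills those images and takes the value $1$ on $(v_t)$. It defines a morphism $V\to\kk_{[a,b)}$. The composite $\kk_{(a,b]}\to V\to\kk_{[a,b)}$ is the identity on $(a,b)$, so it is invertible in $\Ob$.
\end{proof}

\subsection{Corners}

For a closed set $S\subseteq\HH$, let $\Ob_S$ be the full subcategory of $\Ob$ on the modules whose diagram is supported in $S$. No restriction is placed on the multiplicities.

\begin{thm}
\label{thm:diagrams}
Let $S\subseteq\HH$ be closed.
\begin{enumerate}
\item[(a)] If $S$ has finitely many accumulation points and no corner, then every nonzero object of $\Ob_S$ has a nonzero interval summand.
\item[(b)] If $S$ has a corner, then $\Ob_S$ is universal.
\end{enumerate}
\end{thm}

\begin{proof}
(a) We may replace $S$ by the support of the given module. It is then non-empty, and all but finitely many of its points are isolated. Suppose that Proposition~\ref{pro:split} applies to none of them. Then the finite set $Z$ of points approached from the right or from above is non-empty. Let $z=(a,b)$ be minimal in $Z$ for the coordinatewise order.

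Assume that $z$ is approached from the right, by isolated points $(a_n,b_n)$ with $a_n$ decreasing strictly to $a$. For large $n$, no point of $Z$ has first coordinate $a_n$. Since the proposition fails at $(a_n,b_n)$, some point $(a'_n,b_n)$ with $a'_n\le a_n$ is approached from above. Along a subsequence this point of $Z$ is constant, and so has the form $(a',b)$ with $a'\le a$. By minimality it is $z$. Thus $z$ is approached from the right along its own horizontal line, and is also approached from above.

Exchanging the coordinates in this argument shows that, if $z$ is approached from above, then it is so approached along its own vertical line, and is also approached from the right. In either case $z$ is a corner, contrary to hypothesis.

(b) Let $(a,b)$ be a corner, with sequences $s_n$ and $t_n$ of real numbers as in the definition. Use these sequences in Definition~\ref{dfn:F}, so that $U=(b,\infty)$. Each $F(M)$ is left continuous, because its structure maps are isomorphisms on some interval $(u-\epsilon,u]$ for every $u$. By Theorem~\ref{thm:F} and Lemmas~\ref{lem:five} and~\ref{lem:leftcont}, it is enough to show that the diagram of $F(M)$ is supported in $S$.

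Fix $N$, and let $\theta:P\otimes M\to(P/P_N)\otimes M$ be induced by $\Theta_M$. By Proposition~\ref{pro:rigid}(a) with $l=0$, it has a section $\sigma$ with values in $P_N\otimes M$. Hence
\[
P\otimes M=
\bigoplus_{j\le N}\sigma(e_j\otimes M)
\;\oplus\;
\bigoplus_{j\le N}(1-\sigma\theta)(e_j\otimes M)
\;\oplus\;
\bigl(\Ker\theta\cap(P_N\otimes M)\bigr).
\]
Restrict $F(M)$ to the indices outside $(a,s_{N+1}]\cup(b,t_{N+1}]$. The displayed formula decomposes this restriction into $\dim M$ copies of each $\kk_{(a,t_j]}$ and each $\kk_{(s_j,b]}$, for $1\le j\le N$, and some copies of $\kk_{(a,b]}$. Any four indices are retained when $N$ is large, so this computes $\mu$. Away from $(a,b)$, the diagram consists of the points $(a,t_j)$ and $(s_j,b)$ for $j\ge1$, each with multiplicity $\dim M$.
\end{proof}

\begin{exa}
\label{exa:corner}
Take $M=\kk$. We obtain a module whose diagram consists of two sequences of points of multiplicity one, together with their common limit. Its observable endomorphism ring is $\kk$, and it is not an interval module. So the decomposition theorem of~\cite{CCdS} can fail completely when a single point of the diagram has infinite multiplicity.
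\end{exa}

\section{Countable Modules and Point Sets}
\label{sec:geometry}

The nonzero modules $F(M)$ are of uncountable dimension and depend on the axiom of choice. Over the real line there is an explicit substitute, whose rigidity comes from the connectedness of an interval.

\subsection{Step functions}

Let $A$ be an algebra with a countable generating set $\Gamma$ containing $0$ and $1$. Label each element of $\Q\cap(0,1)$ by an element of $\Gamma\cup\{\infty\}$, using every label on a dense set. In this subsection $q$ always ranges over $\Q\cap(0,1)$. For an $A$-module $M$, define $j_q:M\to M^2$ by
\[
j_q(m)=
\begin{cases}
(m,am)&\text{if $q$ has label $a\in\Gamma$,}\\
(0,m)&\text{if $q$ has label $\infty$.}
\end{cases}
\]

\begin{dfn}
Put $G(M)_t=0$ for $t>3$, and
\[
G(M)_t=\bigoplus_{q<t}M\quad(t\le2),
\qquad
G(M)_t=M^2\oplus\bigoplus_{q\le3-t}M\quad(2<t\le3).
\]
The structure maps are inclusions for $s\le t\le2$ and projections for $2<s\le t$. For $s\le 2<t\le 3$ they are given by $(w_q)\mapsto\bigl(\sum_qj_q(w_q),\,(w_q)_{q\le3-t}\bigr)$.
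\end{dfn}

Example~\ref{exa:brick} is the case $A=M=\kk$.

\begin{thm}
\label{thm:step}
The functors $G:\Mod A\to\Pers$ and $\pi G:\Mod A\to\Ob$ are exact and fully faithful.
\end{thm}

\begin{proof}
Clearly $G$ is exact and faithful, and $G(M)$ is left continuous. By Lemma~\ref{lem:leftcont} it remains to prove that $G$ is full.

Write $W=G(M)_2=\bigoplus_qM$. For $w\in W$ and irrational $c\in(0,1)$, put
\[
w(c)=\sum_{q>c}j_q(w_q)\in M^2.
\]
This is a step function of $c$ that determines $w$, and its jump at $q$ lies in $j_q(M)$. Using the labels $0$ and $\infty$, we can write any vector of $M^2$ as $\sum_qj_q(w_q)$ with $w$ supported in any given open subinterval of $(0,1)$. Hence $W\to G(M)_t$ is surjective for $t>2$, and evaluation at $c$ is a surjection $W\to M^2$. Splitting $w$ into its parts below and above $c$, we see that the kernel of this evaluation is
\[
\Ima\bigl(G(M)_c\to W\bigr)+\Ker\bigl(W\to G(M)_{3-c}\bigr).
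\]

A morphism $G(M)\to G(M')$ is determined by its component $\phi:W\to W'$ at $t=2$, and $\phi$ respects the displayed subspaces. So there are linear maps $\phi_c:M^2\to M'^2$ with
\[
(\phi w)(c)=\phi_c(w(c)).
\]
Fix $y\in M^2$ and $d<1$, and take $w$ with $w(c)=y$ for all $c<d$. Then $\phi_c(y)=(\phi w)(c)$ for $c<d$. Thus $c\mapsto\phi_c(y)$ is a step function on each $(0,d)$, with jumps only at rational points, and its jump at $q$ lies in $j_q(M')$.

Now fix a label, and let $y=j_q(m)$ for the points $q$ with that label. Let $w$ have the single entry $m$ at one such $q$. Then $(\phi w)(c)$ equals $\phi_c(y)$ for $c<q$ and is zero for $c>q$. So the left limit of $\phi_c(y)$ at $q$ lies in $j_q(M')$. These points $q$ are dense, and hence $\phi_c(y)\in j_q(M')$ for every $c$. The labels $0$, $\infty$ and $1$ now show that $\phi_c=f_c\oplus f_c$ for a linear map $f_c:M\to M'$. The other labels show that $f_c$ is $A$-linear.

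Finally, let $\Delta$ be the jump of $c\mapsto f_c(m)$ at a point $q$. Taking $y=(m,0)$ and $y=(0,m)$, we find that $j_q(M')$ contains both $(\Delta,0)$ and $(0,\Delta)$. Whatever the label of $q$, this forces $\Delta=0$. A step function on an interval with no jumps is constant. So $f_c=f$ is independent of $c$, and the morphism is $G(f)$.
\end{proof}

The interleaving distance sees nothing of the action of $A$.

\begin{pro}
\label{pro:zero}
If $\dim M=\dim M'$, then the interleaving distance between $G(M)$ and $G(M')$ is zero.
\end{pro}

\begin{proof}
Fix $\epsilon>0$ and a linear isomorphism $M^2\cong M'^2$. Cut $(0,1)$ at irrational points into finitely many intervals $C$ of length less than $\epsilon$. For each $C$, the surjections $\bigoplus_{q\in C}M\to M^2$ and $\bigoplus_{q\in C}M'\to M'^2$ given by the $j_q$ have kernels of the same dimension. Hence the fixed isomorphism lifts to an isomorphism of their domains. Let $\theta:W\to W'$ be the sum of these lifts.

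Each $G(M)_t$ is a subquotient $X_t/Y_t$ of $W$. Here $X_t$ consists of the $w$ supported below $t$. The space $Y_t$ is zero for $t\le2$ and is $W$ for $t>3$; in between, it consists of the $w$ supported above $3-t$ with $\sum_qj_q(w_q)=0$. We have $\theta X_t\subseteq X'_{t+\epsilon}$ and $\theta Y_t\subseteq Y'_{t+\epsilon}$, and likewise for $\theta^{-1}$. So $\theta$ and $\theta^{-1}$ induce an $\epsilon$-interleaving.
\end{proof}

\subsection{Delone sets in three dimensions}

Give $\R^3$ the $\ell^\infty$ norm. For $X\subseteq\R^3$, let $\Rips(X,r)$ be the simplicial complex on $X$ whose edges are the pairs at distance less than $r$, and whose simplices are the cliques. We write
\[
V(X)_t=\Hgr_1\bigl(\Rips(X,(t+6)/8);\kk\bigr).
\]
For $r>0$, let $X_r$ be the union of the open cubes of side $r$ centred at the points of $X$. Finitely many axis-parallel cubes have a common point as soon as they meet pairwise, so $\Rips(X,r)$ is the nerve of this cover. By the functorial nerve theorem~\cite{BKRR}, the filtrations $\Rips(X,r)$ and $X_r$ have the same persistent homology.

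\begin{dfn}
\emph{Matrix data} consist of countable sets $I$ and $J$, numbers $a_i\in(0,1)$ for $i\in I$ and $b_j\in(2,3]$ for $j\in J$, and integers $n_{ji}$, of which finitely many are nonzero for each $i$. The associated \emph{matrix module} is
\[
V_t=\bigoplus_{a_i<t}\kk\quad(t\le2),
\qquad
V_t=\bigoplus_{b_j\ge t}\kk\quad(t>2).
\]
Its structure maps are inclusions up to $t=2$, projections after it, and submatrices of $(n_{ji})$ across it.
\end{dfn}

If $\kk$ is a prime field and $M$ has countable dimension, then choosing a basis of $M$ exhibits $G(M)$ as a matrix module with rational $a_i,b_j$. Over $\mathbb{F}_p$ we lift the entries to integers, and over $\Q$ we rescale each column to clear denominators. The module of Example~\ref{exa:brick} is a matrix module over every field, with the same data.

\begin{thm}
\label{thm:delone}
For any matrix data there is a Delone set $X\subseteq\R^3$ such that, over every field, $V(X)$ is isomorphic to the associated matrix module. If the $a_i$ and $b_j$ are rational, then $X\subseteq\Q^3$.
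\end{thm}

\begin{proof}
We modify the lattice $\Z^3$ so that the $n_{ji}$ become linking numbers. Assume that $J\subseteq\{1,2,\dots\}$, and put
\[
\alpha_i=\tfrac{a_i+6}{8}\in(\tfrac34,\tfrac78),
\qquad
\beta_j=\tfrac{b_j+6}{8}\in(1,\tfrac98],
\qquad
c_j=(10j,0)\in\Z^2.
\]

\emph{The construction.}
For each $i$, choose a non-constant closed edge path in $\Z^2$ that stays at distance at least $2$ from every $c_j$, winds $n_{ji}$ times around $c_j$, and visits its base vertex only at the start and the end. For instance, start at $(0,-3)$, travel along the line $y=-2$, and go round the squares of radius $2$ about the relevant $c_j$. Lift this path to $\Z^3$ by climbing one unit between consecutive steps, and close it by descending vertically over the base vertex. The result is a simple closed edge path $L_i$. Placing these curves in disjoint ranges of heights makes them pairwise disjoint.

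The set $X$ is obtained from $\Z^3$ by two changes.
\begin{itemize}
\item For each $j$, translate the column $\{c_j\}\times\Z$ by $(\beta_j-1,0,0)$.
\item For each $i$, add one new point on each edge of $L_i$. On one edge, put it at distance $\alpha_i$ from an endpoint. On all the others, put it at the midpoint.
\end{itemize}
Distinct points of $X$ are at least $1/8$ apart, and every point of $\R^3$ is within distance $1$ of $X$. So $X$ is a Delone set.

\emph{Scales $r\le1$.}
A translated point is at distance less than $1$ from just one other point of $X$, its lattice neighbour on the right, and that neighbour is close to no further point. These pairs contribute nothing to $\Hgr_1$. All other points of $X$ lie on the $1$-skeleton of the lattice. Two points of the $1$-skeleton at distance less than $1$ lie on a common edge, or in the interiors of two edges with a common vertex. So each remaining component of $\Rips(X,r)$ is a single vertex or has its vertices on one curve $L_i$.

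On $L_i$, an edge of the Rips complex joins either consecutive points of $X\cap L_i$, or new points $x,y$ on either side of a lattice vertex $v$. In the second case $x$ and $y$ are each at least as close to $v$ as to one another, and $xy$ is a free face of the maximal simplex $xvy$. Collapsing these triangles leaves the polygon $L_i$, subdivided by $X$, with its segments of length at least $r$ removed. The longest segment has length $\alpha_i$. Therefore $\Hgr_1$ has as a basis the classes of the polygons $L_i$ with $\alpha_i<r$. Each segment of such a polygon lies in the union of the cubes about its two ends, so the nerve isomorphism takes this class to the class of the curve $L_i\subseteq X_r$.

\emph{Scales $r>1$.}
Let $1<r\le2$ and $h=1-r/2$. The cubes about the untranslated lattice points cover everything except the vertical tubes over the squares $c_j+[-h,h]^2$. The cubes about the $j$th translated column reduce the $j$th square to the rectangle
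\[
c_j+[-h,\;\beta_j-1-r/2]\times[-h,h],
\]
which is non-empty exactly when $r\le\beta_j$. The cubes about the new points do not reach these tubes. So $X_r$ is the product of $\R$ with the complement of a locally finite family of disjoint closed rectangles, one for each $j$ with $\beta_j\ge r$. In particular $X_r=\R^3$ for all $r>9/8$.

Winding numbers identify $\Hgr_1(X_r)$ with $\bigoplus_{\beta_j\ge r}\kk$. Increasing $r$ induces the projections, and the class of $L_i$ has coordinates $n_{ji}$. Substituting $r=(t+6)/8$ gives the matrix module.
\end{proof}

\subsection{Consequences for classification}

The Vietoris--Rips homology of a bounded subset of $\R^3$ is q-tame, so by~\cite{CCdS} it has a barcode in $\Ob$. Theorems~\ref{thm:step} and~\ref{thm:delone} show how much depends on boundedness.

\begin{cor}
There is a Delone set $X\subseteq\R^3$ such that, over every field, $V(X)$ is indecomposable and is not an interval module. Over a prime field, each of the following also occurs for a suitable Delone set:
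\begin{enumerate}
\item[(a)] the endomorphism algebra of $V(X)$ is any prescribed algebra of countable dimension;
\item[(b)] $V(X)$ is nonzero and has no indecomposable summand;
\item[(c)] $V(X)$ is isomorphic to $V(X)^3$ but not to $V(X)^2$.
\end{enumerate}
All these statements hold in both $\Pers$ and $\Ob$.
\end{cor}

\begin{proof}
For the first assertion, realize Example~\ref{exa:brick}. It has endomorphism ring $\kk$ and is not q-tame, which is an observable property~\cite[\S2.3]{CCdS}. For the others, realize $G(A)$, whose endomorphism algebra is $A^{\mathrm{op}}$. This gives~(a). For~(b), let $A$ be the algebra of locally constant functions on the Cantor set, which has no primitive idempotent. For~(c), let $A$ be Leavitt's finitely generated algebra with $A\cong A^3$ and $A\not\cong A^2$ as modules~\cite{Leavitt}.
\end{proof}

We next use a theorem of Laskowski and Ulrich~\cite[Theorem 3.1]{LU}. Let $E$ be an $\mathbb{F}_2$-vector space of dimension $\aleph_0$. They construct a Borel map from graphs on $\N$ to sequences $(K_i)$ of subspaces of $E$, such that two graphs are isomorphic if and only if an automorphism of $E$ carries one sequence, term by term, onto the other.

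\begin{cor}
\label{cor:borel}
Let $\kk=\mathbb{F}_2$. There is a Borel map $g\mapsto X_g$ from graphs on $\N$ to Delone sets contained in $\Q^3$, for which the following are equivalent:
\begin{enumerate}
\item[(a)] the graphs $g$ and $g'$ are isomorphic;
\item[(b)] $V(X_g)$ and $V(X_{g'})$ are isomorphic in $\Pers$;
\item[(c)] $V(X_g)$ and $V(X_{g'})$ are isomorphic in $\Ob$.
\end{enumerate}
Any two of the modules $V(X_g)$ are at interleaving distance zero.
\end{cor}

\begin{proof}
The inclusions $K_i\to E$ form a representation of a countable quiver. View it as a module $M=E\oplus\bigoplus_iK_i$ of dimension $\aleph_0$ over the path algebra with a unit adjoined. Two such modules are isomorphic exactly when the systems of subspaces are. Now apply Theorem~\ref{thm:step}, Proposition~\ref{pro:zero} and Theorem~\ref{thm:delone}. Each basis vector and each path can be taken to be the first suitable one in a fixed enumeration, which makes the construction Borel.
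\end{proof}

Isomorphism of countable graphs is not a Borel relation~\cite{FS}, whereas equality of enumerated countable multisets in a standard Borel space is one. So no Borel assignment of such multisets can classify the modules $V(X)$, however the points of the multiset are decorated.

The classification in~\cite{CCdS} has two ingredients, q-tameness and the passage to $\Ob$. We have seen that the first cannot be dropped. Our last example shows the same for the second.

\begin{exa}
Let $E$ have basis $e_1,e_2,\dots$. To a sequence $(K_i)_{i\ge1}$ of subspaces we associate a q-tame module $V$, so that two systems of subspaces are isomorphic if and only if the modules are isomorphic in $\Pers$. All the modules will be isomorphic in $\Ob$. By~\cite{LU}, strict isomorphism within one observable class of q-tame modules over $\mathbb{F}_2$ is then at least as complicated as graph isomorphism.

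Let $E_m$ be the span of $e_1,\dots,e_m$. Choose a basis of $E/K_i$ greedily from the images of $e_1,e_2,\dots$, and let $\tau_{in}:E\to\kk^n$ give the first $n$ coordinates, padded with zeros if necessary. Then $\Ker\tau_{in}\cap E_n=K_i\cap E_n$. Enumerate the pairs $x=(i,n)$ with $i\le n$, and give them radii $r_x=1,\frac12,\frac13,\dots$ in turn. Let $B=\bigoplus_x(\kk_{(-r_x,r_x)})^n$. Put $V_t=B_t$ for $t\ne0$ and $V_0=B_0\oplus E$, where $E$ maps to $V_t$ for $t>0$ by the $\tau_x$. Then $V_t$ is finite-dimensional for $t\neq0$, so $V$ is q-tame. Since $V/B$ is ephemeral, $V\cong B$ in $\Ob$.

Call $b_x+\tau_xe$ the $x$-coordinate of $(b,e)\in V_0$. It vanishes if and only if the image of $(b,e)$ in $V_t$ comes from $V_{-r_x}$, for $t$ slightly less than $r_x$. An isomorphism preserves this condition. It therefore preserves $B_0\oplus K_i$, which is the set of vectors whose $(i,n)$-coordinate vanishes for all large $n$. It also preserves $B_0=\bigcup_{s<0}\Ima\rho_{0s}$. So it induces an isomorphism of the systems of subspaces.

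Conversely, let $h$ be an automorphism of $E$ with $hK_i=K'_i$ for all $i$. Let $m(n)$ be the largest $m\le n$ with $hE_m\subseteq E_n$, so that $m(n)\to\infty$. For $x=(i,n)$, the maps $\tau_x$ and $\tau'_xh$ have the same kernel on $E_{m(n)}$. Choose $g_x\in\mathrm{GL}_n(\kk)$ with $g_x\tau_x=\tau'_xh$ on that space. For each $e$, the family $\beta(e)=(g_x\tau_xe-\tau'_xhe)_x$ has finitely many nonzero terms. The maps $g=\bigoplus_x g_x$ at $t\neq0$ and $(b,e)\mapsto(gb+\beta(e),he)$ at $t=0$ form an isomorphism $V\to V'$. \qed
\end{exa}

\begin{thebibliography}{99}

\bibitem{BGS}
U.~Bauer, C.~Gusel and L.~Scoccola, \emph{A metrically complete and Krull--Schmidt space of multiparameter persistence modules}, arXiv:2603.12049.

\bibitem{BKRR}
U.~Bauer, M.~Kerber, F.~Roll and A.~Rolle, \emph{A unified view on the functorial nerve theorem and its variations}, Expo. Math. \textbf{41} (2023).

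\bibitem{BCB}
M.~B. Botnan and W.~Crawley-Boevey, \emph{Decomposition of persistence modules}, Proc. Amer. Math. Soc. \textbf{148} (2020), 4581--4596.

\bibitem{Brenner}
S.~Brenner, \emph{Endomorphism algebras of vector spaces with distinguished sets of subspaces}, J. Algebra \textbf{6} (1967), 100--114.

\bibitem{CZ}
G.~Carlsson and A.~Zomorodian, \emph{The theory of multidimensional persistence}, Discrete Comput. Geom. \textbf{42} (2009), 71--93.

\bibitem{CCdS}
F.~Chazal, W.~Crawley-Boevey and V.~de~Silva, \emph{The observable structure of persistence modules}, Homology Homotopy Appl. \textbf{18} (2016), no.~2, 247--265; arXiv:1405.5644.

\bibitem{CdSGO}
F.~Chazal, V.~de~Silva, M.~Glisse and S.~Oudot, \emph{The Structure and Stability of Persistence Modules}, Springer, 2016.

\bibitem{Corner}
A.~L.~S. Corner, \emph{Every countable reduced torsion-free ring is an endomorphism ring}, Proc. London Math. Soc. (3) \textbf{13} (1963), 687--710.

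\bibitem{CB}
W.~Crawley-Boevey, \emph{Decomposition of pointwise finite-dimensional persistence modules}, J. Algebra Appl. \textbf{14} (2015), 1550066.

\bibitem{FS}
H.~Friedman and L.~Stanley, \emph{A Borel reducibility theory for classes of countable structures}, J. Symbolic Logic \textbf{54} (1989), 894--914.

\bibitem{GS}
N.~Gallup and S.~Sawin, \emph{Decompositions of infinite-dimensional $A_{\infty,\infty}$ quiver representations}, arXiv:2211.12984.

\bibitem{GM}
R.~G\"obel and W.~May, \emph{Four submodules suffice for realizing algebras over commutative rings}, J. Pure Appl. Algebra \textbf{65} (1990), 29--43.

\bibitem{LU}
M.~C. Laskowski and D.~S. Ulrich, \emph{A proof of the Borel completeness of torsion free abelian groups}, arXiv:2202.07452.

\bibitem{Leavitt}
W.~G. Leavitt, \emph{The module type of a ring}, Trans. Amer. Math. Soc. \textbf{103} (1962), 113--130.

\bibitem{Ringel}
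C.~M. Ringel, \emph{Tame algebras are wild}, Algebra Colloq. \textbf{6} (1999).

\bibitem{Schmahl}
M.~Schmahl, \emph{Structure of semi-continuous q-tame persistence modules}, arXiv:2008.09493.

\bibitem{Shelah}
S.~Shelah, \emph{Infinite abelian groups, Whitehead problem and some constructions}, Israel J. Math. \textbf{18} (1974), 243--256.

\bibitem{Webb}
C.~Webb, \emph{Decomposition of graded modules}, Proc. Amer. Math. Soc. \textbf{94} (1985), 565--571.

\bibitem{ZC}
A.~Zomorodian and G.~Carlsson, \emph{Computing persistent homology}, Discrete Comput. Geom. \textbf{33} (2005), 249--274.

\end{thebibliography}

\end{document}
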